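\documentclass[11pt,reqno]{article}
\usepackage{fullpage}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{problem}{Problem}

\newcommand{\ep}{\epsilon}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\disc}{\operatorname{disc}}

\title{$2$-factors with prescribed cycle lengths in Hamiltonian graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
El-Zahar's conjecture, proved for large graphs by Abbasi, gives the minimum degree which forces a $2$-factor with prescribed cycle lengths $n_1\leq\dots\leq n_k$. Espuny D\'iaz, Gir\~ao, Granet and Kronenberg asked for the optimal condition when the graph is known to be Hamiltonian, and in particular for which lengths, if any, it is sublinear in the order $n$.

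We answer the second question completely: the optimal minimum degree is $o(n)$ if and only if $n_k=n-o(n)$ and the least non-divisor $q$ of $\gcd(n_1,\dots,n_{k-1})$ tends to infinity. When $n_k=n-o(n)$, we show that it equals $n/q+o(n)$. More generally, we give a formula which determines it up to $o(n)$ whenever $k=o(n)$, except for lengths within a constant of a point where the formula jumps. We also show that it is never smaller than $(1-o(1))n/\ln n$.
\end{abstract}

\section{Introduction}

Throughout, $\bn=(n_1,\dots,n_k)$ is a tuple of integers with $k\geq 2$ and $3\leq n_1\leq\dots\leq n_k$, and $n=n_1+\dots+n_k$. An \emph{$\bn$-factor} of a graph on $n$ vertices is a set of $k$ vertex disjoint cycles of lengths $n_1,\dots,n_k$. The basic result on $\bn$-factors was conjectured by El-Zahar \cite{E}, who proved it for $k=2$.

\begin{theorem}[Abbasi \cite{A}]\label{abbasi}
If $n$ is sufficiently large and $G$ is a graph on $n$ vertices with $\delta(G)\geq\sum_i\lceil n_i/2\rceil$, then $G$ has an $\bn$-factor.
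\end{theorem}

If only the number $k\leq n/4$ of cycles is prescribed, then $\delta(G)\geq n/2$ suffices, by a theorem of Brandt, Chen, Faudree, Gould and Lesniak \cite{BCFGL}. The graphs which show that this is tight have no Hamilton cycle. Faudree, Gould, Jacobson, Lesniak and Saito \cite{FGJLS} conjectured that the constant $1/2$ can be lowered for Hamiltonian graphs. S\'ark\"ozy \cite{Sa} proved this, and DeBiasio, Ferrara and Morris \cite{DFM} lowered the constant to $2/5+o(1)$. It then turned out that no linear bound is needed.

\begin{theorem}[Buci\'c, Jahn, Pokrovskiy, Sudakov \cite{BJPS}]\label{bjps}
For all $k$ and $\ep>0$, every sufficiently large Hamiltonian graph $G$ on $n$ vertices with $\delta(G)\geq\ep n$ has a $2$-factor with exactly $k$ cycles.
\end{theorem}

\begin{theorem}[Espuny D\'iaz, Gir\~ao, Granet, Kronenberg \cite{EGGK}]
There exists $c>0$ such that $\ep n$ can be replaced by $n^{1-c}$ in Theorem \ref{bjps}.
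\end{theorem}

Neither theorem gives any control over the lengths of the cycles. Let $h(\bn)$ be the smallest integer such that every Hamiltonian graph on $n$ vertices with minimum degree at least $h(\bn)$ has an $\bn$-factor. The following is Problem 12 of \cite{EGGK}, together with the question stated after it.

\begin{problem}[\cite{EGGK}]\label{prob}
Determine $h(\bn)$. In particular, for which families of tuples, if any, is $h(\bn)=o(n)$?
\end{problem}

It is observed in \cite{EGGK} that $h(\bn)$ can be linear, and that $h(\bn)=\Omega(\max\{n_1,n/n_k\})$ when the lengths are even. We will see that $h(\bn)$ is governed by two quantities, one measuring divisibility and the other measuring size.

\begin{definition}
For an integer $L\geq 2$, let
$$s_L=\begin{cases}
n-n_k & \text{if $L$ divides every $n_i$,}\\
n-n_j & \text{if $n_j$ is the only entry not divisible by $L$,}\\
n & \text{if at least two entries are not divisible by $L$.}
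\end{cases}$$
Set
$$a(\bn)=\max_{L\geq 2}\frac{s_L}{L}\qquad\text{and}\qquad
b(\bn)=\begin{cases} n/2 & \text{if $k$ is even and $n_1=n_k$,}\\ n/\lceil n/n_{k-1}\rceil & \text{otherwise.}\end{cases}$$
\end{definition}

The function $b$ has jumps, and we must exclude tuples which only just miss one of them.

\begin{definition}
Let $\disc(\bn)$ be the minimum of $|\pm n_1\pm\dots\pm n_{k-1}|$ over all choices of signs. We say that $\bn$ is \emph{$C$-borderline} if $0<n_k-\disc(\bn)\leq C$, or if $0<n-tn_{k-1}\leq C$ for some integer $2\leq t\leq C$.
\end{definition}

Our main theorem solves Problem \ref{prob} asymptotically when the number of cycles is sublinear.

\begin{theorem}\label{main 1}
For all $\ep>0$ there exist $\gamma>0$, $C$ and $n_0$ such that the following holds for $n\geq n_0$. If $k\leq\gamma n$ and $\bn$ is not $C$-borderline, then
$$\bigl|h(\bn)-\max\{a(\bn),b(\bn)\}\bigr|\leq\ep n.$$
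\end{theorem}

For two cycles this says that, for all but at most $C^2$ values of $\ell\leq n/2$, the threshold $h(\ell,n-\ell)$ is within $\ep n$ of
$$\max\left\{\frac{n-\ell}{q},\ \frac{n}{q'},\ \frac{n}{\lceil n/\ell\rceil}\right\}.$$
Here $q$ is the least positive integer not dividing $\ell$, and $q'$ is the least one dividing neither $\ell$ nor $n-\ell$. For a fixed number $k$ of cycles of the same even length, the threshold is $\lfloor k/2\rfloor n/k+o(n)$.

Our second result answers the second question in Problem \ref{prob}, with no restriction on $k$. Let $q(\bn)$ be the least positive integer which does not divide $\gcd(n_1,\dots,n_{k-1})$.

\begin{theorem}\label{main 2}
Consider any sequence of tuples $\bn$ with $n\to\infty$.
\begin{enumerate}
\item If $n-n_k=o(n)$, then $h(\bn)=n/q(\bn)+o(n)$.
\item We have $h(\bn)=o(n)$ if and only if $n-n_k=o(n)$ and $q(\bn)\to\infty$.
\end{enumerate}
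\end{theorem}

The following table gives some values for a short cycle of fixed length $\ell$.
$$\begin{array}{c|cccccc}
\ell & 3&4&6&12&60&420\\ \hline
\lim_{n\to\infty} h(\ell,n-\ell)/n & 1/2&1/3&1/4&1/5&1/7&1/8
\end{array}$$

The lower bounds come from two constructions, which apply to all tuples.

\begin{proposition}\label{exa}
For every $\bn$ we have $h(\bn)>a(\bn)$.
\end{proposition}

\begin{proposition}\label{exb}
For all $\ep>0$ and all $\bn$ with $n$ sufficiently large, $h(\bn)\geq b(\bn)-\ep n$.
\end{proposition}

The first construction also shows that the bound $n^{1-c}$ of \cite{EGGK} fails for every choice of prescribed lengths.

\begin{proposition}\label{log}
Uniformly over all $\bn$, we have $h(\bn)\geq(1-o(1))n/\ln n$.
\end{proposition}

We write $\alpha\ll\beta$ to mean that $\alpha>0$ is sufficiently small in terms of $\beta$ and the constants to its right.

\section{Extremal Examples}

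\subsection{Tightness of $a(\bn)$}

The graphs in the next lemma have the shape studied in Thomassen's work on second Hamilton cycles \cite{T}.

\begin{lemma}\label{hubs}
Let $G$ be a graph on $n\geq 3$ vertices obtained from $s$ disjoint paths by adding an independent set $S$ of $s$ vertices and joining $S$ to all other vertices. Then $G$ is Hamiltonian and $\delta(G)\geq s$. Every cycle of every $2$-factor of $G$ alternates between vertices of $S$ and entire paths.
\end{lemma}

\begin{proof}
The first two statements are clear. A $2$-factor has exactly $2s$ edges meeting $S$, so it has $n-2s$ edges in $G-S$. These are all the edges of $G-S$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{exa}]
Fix $L\geq2$ and let $s=\lfloor s_L/L\rfloor$. The cycle $C_n$ shows that $h(\bn)\geq3$, so we may suppose $s\geq1$. Apply Lemma \ref{hubs} with $s-1$ paths of order $L-1$ and one path of order $n-sL+L-1$. In any $2$-factor, the cycles avoiding the last path have lengths divisible by $L$, and their total length is at most $(s-1)L<s_L$. On the other hand, if $k-1$ entries of $\bn$ are divisible by $L$, then their sum is at least $s_L$. So there is no $\bn$-factor, and $h(\bn)\geq s+1>s_L/L$.
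\end{proof}

Let $q=q(\bn)$. We always have $s_2\geq n-n_k$. Since $q$ fails to divide some $n_i$ with $i<k$, we also have $s_q\geq n-n_{k-1}$. Thus
\begin{equation}\label{twobounds}
a(\bn)\geq\frac{n-n_k}{2}\qquad\text{and}\qquad a(\bn)\geq\frac{n-n_{k-1}}{q}\geq\frac{n}{2q}.
\end{equation}

\begin{proof}[Proof of Proposition \ref{log}]
If $n-n_k\geq 2n/\ln n$, use the first bound in \eqref{twobounds}. Otherwise $n_{k-1}=o(n)$ and we use the second. Since $\operatorname{lcm}(1,\dots,q-1)$ divides $n_1$, the prime number theorem gives $q\leq(1+o(1))\ln n$.
\end{proof}

\subsection{Tightness of $b(\bn)$}

A \emph{ring} consists of $t\geq2$ disjoint cliques in cyclic order, and $t$ independent edges, one from each clique to the next. Rings with $t=2$ appear in \cite{EGGK}. A ring is Hamiltonian. Any cycle which is not inside a clique uses all $t$ extra edges, and we call it \emph{round}. A round cycle has at least two vertices in each clique, and a $2$-factor has at most one round cycle.

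\begin{proof}[Proof of Proposition \ref{exb}]
Suppose first that $k$ is even and every $n_i$ equals $\ell$. Take a ring with cliques of orders $n/2+1$ and $n/2-1$. The first order is $1$ modulo $\ell$. So an $\bn$-factor would have a round cycle with $j\equiv1\pmod\ell$ vertices in the first clique. This is impossible as $2\leq j\leq\ell-2$.

Otherwise let $t=\lceil n/n_{k-1}\rceil$. We may suppose $t\leq1/\ep$. Write $n=c_1+\dots+c_t$ with $c_1\geq\dots\geq c_t\geq c_1-1$, so that $c_1\leq n_{k-1}$. For each $i<t$ with $c_i=n_{k-1}$, move one unit from $c_t$ to $c_i$. Now every $c_i$ is at least $n/t-t$, and is either less than $n_{k-1}$ or equal to $n_{k-1}+1$. Take a ring with cliques of these orders, and suppose that it has an $\bn$-factor. One of the two longest cycles lies inside a clique and leaves at most one vertex of it, so there is no round cycle. Then the cycle of length $n_{k-1}$ leaves exactly one vertex of its clique, and this vertex cannot be covered.
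\end{proof}

\section{Non-extremal Case}

We say that a list of lengths can be \emph{split off} from $G$ if $G$ has disjoint cycles of these lengths such that the remaining vertices induce a Hamiltonian graph. The main step towards Theorem \ref{main 1} is the following.

\begin{theorem}\label{nonextreme}
Let $1/n\ll\gamma\ll\beta\ll\ep<1/10$, and let $G$ be a Hamiltonian graph on $n$ vertices with $\delta(G)\geq\delta\geq2\ep n$. Then at least one of the following holds.
\begin{enumerate}
\item There is an integer $L\geq2$ with $L(\delta-\ep n)\leq n$ such that every list of at most $\gamma n$ multiples of $L$, each at least $3$ and with sum at most $L(\delta-\ep n)$, can be split off from $G$.
\item There are disjoint sets $S_1,\dots,S_t$ covering all but at most $\beta n$ vertices such that
\begin{equation}\label{extremal}
|S_j|\leq2\delta-\ep n\quad\text{and}\quad\delta(G[S_j])\geq\delta-\beta n\quad\text{for all } j.
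\end{equation}
\end{enumerate}
\end{theorem}

We refer to the second outcome as the \emph{extremal condition}.

\subsection{Regularity and blow-ups}

Given a binary relation on a set $E$ and disjoint $X,Y\subseteq E$, the \emph{density} $d(X,Y)$ is the proportion of related pairs in $X\times Y$. The pair $(X,Y)$ is \emph{$\xi$-regular} if $|d(X',Y')-d(X,Y)|\leq\xi$ whenever $X'\subseteq X$, $Y'\subseteq Y$, $|X'|\geq\xi|X|$ and $|Y'|\geq\xi|Y|$. In that case, if $Y'\subseteq Y$ and $|Y'|\geq\xi|Y|$, then all but at most $\xi|X|$ elements of $X$ are related to at least $(d(X,Y)-\xi)|Y'|$ elements of $Y'$. The same holds with the sides exchanged.

We use Szemer\'edi's lemma \cite{Sz} in its standard form for several relations; see \cite{KS} for several colors and \cite{AS} for digraphs.

\begin{lemma}[Regularity Lemma]\label{reg}
For all $\xi>0$ and $Q$ there exists $M$ such that the following holds. Let $E$ be a set of $n\geq M$ elements which carries four binary relations and is partitioned into $Q$ classes. Then there are disjoint sets $E_1,\dots,E_\kappa$ of equal size, each contained in a class, such that
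\begin{enumerate}
\item $1/\xi\leq\kappa\leq M/2$, and the sets cover all but at most $\xi n$ elements;
\item for each $i$ and all but at most $\xi\kappa$ indices $j\neq i$, the pair $(E_i,E_j)$ is $\xi$-regular for all four relations.
\end{enumerate}
\end{lemma}

\begin{lemma}[Erd\H{o}s \cite{Er}]\label{erdos}
Let $1/n\ll c,1/r,1/T$, and let $A_1,\dots,A_r$ be sets of size at most $n$. Every subset of $A_1\times\dots\times A_r$ of size at least $cn^r$ contains a product $B_1\times\dots\times B_r$ with $|B_i|=T$ for all $i$.
\end{lemma}

\subsection{Proof of Theorem \ref{nonextreme}}

We encode the chords of a Hamilton cycle $H$ in a digraph on the oriented edges of $H$. This is a variant of the auxiliary graph of Buci\'c, Jahn, Pokrovskiy and Sudakov \cite{BJPS}. A sink component of its reduced digraph gives a set of about $\delta$ or more vertices at which $H$ can be cut and rejoined, and the spacing of these vertices along $H$ determines $L$. We build the required cycles from subpaths of $H$ and then repair what is left of $H$. The repair uses ordered blow-ups as in \cite{BJPS}, and the familiar device of merging cycles which pass through a common dense pair (see \cite{CKKO}). All connections run through a random reservoir, as in \cite{RRS}.

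Let $Q=\lceil1/\ep\rceil!$ and choose constants
$$1/n\ll\gamma\ll1/K\ll\mu\ll1/M\ll\xi\ll d\ll\beta\ll\ep,$$
where $K$ is an integer and $M$ is given by Lemma \ref{reg}. Fix a Hamilton cycle $H=v_1\dots v_nv_1$ and let $e_i=v_iv_{i+1}$. Two sets of vertices are \emph{separated} if they are disjoint and no edge of $H$ joins them. Suppose that the extremal condition fails.

\medskip\noindent\emph{Step 1: The digraph of darts.}
A \emph{dart} is an edge of $H$ with an orientation, from its \emph{tail} to its \emph{head}. It is \emph{forward} if it is of the form $(v_i,v_{i+1})$, and \emph{backward} otherwise. The reverse of a dart $x$ is denoted by $\bar x$. For darts $x$ and $y$, write
$$x\to y\quad\text{if the tail of $x$ is adjacent in $G$ to the head of $y$.}$$
Every dart has at least $2\delta$ out-neighbors, and $x\to y$ if and only if $\bar y\to\bar x$.

The four ways of orienting two edges turn $\to$ into four relations on $E(H)$. Apply Lemma \ref{reg} to these relations, with the edges $e_i$ classified by $i$ modulo $Q$. Each of the resulting sets gives two \emph{clusters}, one of forward darts and one of backward darts. There are at most $M$ clusters, and their common size $m$ satisfies $n/M\leq m\leq\xi n$.

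Let $R$ be the digraph on the clusters in which $XY$ is an arc if $Y\notin\{X,\bar X\}$ and $(X,Y)$ is $\xi$-regular with density at least $d$. Then $XY$ is an arc if and only if $\bar Y\bar X$ is. So reversal maps each strong component $\cK$ of $R$ to a strong component $\bar\cK$. A \emph{sink} is a strong component with no arc leaving it. A \emph{dart of $\cK$} is a dart in a cluster of $\cK$.

Call $x\to y$ \emph{stray} unless $x\in X$ and $y\in Y$ for an arc $XY$ of $R$. At most $(2d+6\xi)nm\leq3dnm$ stray arcs start in any one cluster. Hence every cluster has an out-neighbor in $R$, and every sink has at least two clusters. Moreover, at most $\sqrt d\,m$ darts of any cluster send out more than $3\sqrt d\,n$ stray arcs.

A dart $x\in X$ is \emph{good} if it has at least $dm/2$ out-neighbors in some cluster of the strong component of $X$, and at least $dm/2$ in-neighbors in some cluster of that component. It is \emph{clean} if it is good and neither $x$ nor $\bar x$ sends out more than $3\sqrt d\,n$ stray arcs. Both properties are preserved by reversal. In each cluster of a sink, at most $2\xi m$ darts are not good and at most $3\sqrt d\,m$ are not clean.

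For a sink $\cK$, let $S(\cK)$ be the set of vertices $v$ such that both darts with head $v$ are clean darts of $\cK$. Different sinks give disjoint sets.

\begin{claim}\label{closed}
The tail of a clean dart of a sink $\cK$ has at most $\beta n$ neighbors outside $S(\cK)$.
\end{claim}

\begin{proof}
Let $x$ be the dart. Each such neighbor is the head of a dart $y$ with $x\to y$ which is not a clean dart of $\cK$. Either $x\to y$ is stray or $y$ is an unclean dart of $\cK$. So there are at most $3\sqrt d\,n+6\sqrt d\,n\leq\beta n$ choices for $y$.
\end{proof}

\begin{claim}\label{sink}
There is a sink $\cK$ such that $\bar\cK\neq\cK$ or $|S(\cK)|>2\delta-\ep n$.
\end{claim}

\begin{proof}
Suppose not. Then every sink is its own reverse, so no arc enters it. Since every strong component can reach a sink, every strong component is a sink. Thus at most $\beta n$ darts are not clean.

Let $u$ be a vertex such that both darts with tail $u$ are clean, and let them be darts of $\cK$ and $\cK'$. By Claim \ref{closed}, $u$ has a neighbor in $S(\cK)\cap S(\cK')$, so $\cK=\cK'$. Reversing the two darts shows that $u\in S(\cK)$. So the sets $S(\cK)$ cover all but at most $\beta n$ vertices. Each vertex of $S(\cK)$ is the tail of a clean dart of $\bar\cK=\cK$, and so it has at least $\delta-\beta n$ neighbors in $S(\cK)$. This is the extremal condition, a contradiction.
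\end{proof}

Fix this sink $\cK$. From now on, all good darts are darts of $\cK$. Let $S=S(\cK)$, and call its elements \emph{hubs}. Claim \ref{closed} gives $|S|\geq\delta-\beta n\geq\ep n$.

\medskip\noindent\emph{Step 2: The choice of $L$.}
The \emph{boundary edges} of a subpath of $H$ are the two edges of $H$ which leave it. We will remove three kinds of subpaths from $H$, and we call all of them \emph{pieces}.
\begin{itemize}
\item A hub. Both of its boundary edges are good darts when oriented towards it.
\item A \emph{segment}, which is a subpath both of whose boundary edges are good darts when oriented away from it.
\item A \emph{link}, which is a subpath $v_{i+1}\dots v_j$ with $1\leq i<j<n$ such that $e_i$ and $e_j$ carry good darts of the same cluster. The dart whose head is in the link is its \emph{entry}, and the dart whose tail is in the link is its \emph{exit}. The order $j-i$ of a link is divisible by $Q$.
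\end{itemize}

\begin{claim}\label{modulus}
There are integers $g\geq2$ and $L\in\{g,2g\}$, a set $U$ of vertices, and a family $\cP$ of at least $\ep^2n/40$ disjoint segments of order $g-1$, such that the following hold.
\begin{enumerate}
\item $|U|\geq L(\delta-\ep n)+\ep n/2$, and every vertex of $U$ is within distance $2/\ep$ of a hub on $H$.
\item Each end of a segment in $\cP$ has at least $\ep n/2$ neighbors in $S$. If $L=g$, then the two ends have at least $\ep n/2$ common neighbors in $S$.
\end{enumerate}
\end{claim}

\begin{proof}
If $\bar\cK=\cK$, then $|S|>2\delta-\ep n$ and every hub is also a segment of order one. Take $L=g=2$ and $U=S$, and let $\cP$ consist of the hubs. Claim \ref{closed} gives the second statement.

Suppose $\bar\cK\neq\cK$. Then no two hubs are consecutive on $H$, since both orientations of the edge between them would be darts of $\cK$. The hubs cut $H$ into $|S|$ arcs, of which at least $\ep n/2$ have length at most $2/\ep$. Let $g$ be the smallest length shared by at least $\ep^2n/40$ arcs. Then $2\leq g\leq2/\ep$, and at most $\ep n/20$ arcs are shorter than $g$.

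Let $\cP$ consist of the interiors of the arcs of length $g$. These are segments, and by Claim \ref{closed} their ends have at least $\delta-\beta n$ neighbors in $S$. Let $U$ consist of the first $g$ vertices of each arc of length at least $g$, so that $|U|\geq g(|S|-\ep n/20)$. If $|S|>2\delta-\ep n$, take $L=2g$. Otherwise take $L=g$, and note that the two ends of a segment in $\cP$ have at least $2(\delta-\beta n)-|S|\geq\ep n/2$ common neighbors in $S$. The bound on $|U|$ holds in both cases.
\end{proof}

Since $|U|\leq n$, we have $L(\delta-\ep n)\leq n$. Hence $L\leq1/\ep$, and $L$ divides the order of every link. Fix multiples $\ell_1,\dots,\ell_{k'}\geq3$ of $L$ with $k'\leq\gamma n$ and $\sum_i\ell_i\leq L(\delta-\ep n)$. We show that they can be split off.

\medskip\noindent\emph{Step 3: Gadgets and the reservoir.}
Let $T=3K$. A \emph{gadget} consists of segments $P_1,\dots,P_T\in\cP$, where $P_i$ has ends $p_i$ and $p_i'$, and two sets $W,W'$ of $T$ hubs. We require that $W=W'$ if $L=g$ and that $W\cap W'=\emptyset$ otherwise. We also require that all these pieces are pairwise separated, that every $p_i$ is adjacent to all of $W$, and that every $p_i'$ is adjacent to all of $W'$.

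Fix $w_1\in W$. By alternating between hubs and segments, and taking the hubs from $W$ and $W'$ in turn, we obtain the following.
\begin{equation}\label{gadget}
\parbox{0.85\textwidth}{For every positive multiple $\ell\leq3K$ of $L$, the gadget contains a path of order $\ell$ from $w_1$ to $p_1$ which consists of equally many hubs and segments.}
\end{equation}

A gadget has at most $6K/\ep$ vertices. We choose $k'$ pairwise separated gadgets, one at a time. Suppose $L=2g$. By Claim \ref{modulus} there are $\Omega(n^3)$ triples $(P,w,w')$ in which $P\in\cP$, the hubs $w$ and $w'$ are adjacent to its respective ends, and the three pieces are separated from each other and from the earlier gadgets. Lemma \ref{erdos} gives a product of three sets of size $3T$ consisting of such triples. Each of the three sets contains $T$ pairwise separated pieces, and these form a gadget. If $L=g$, we argue in the same way with pairs $(P,w)$.

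Cut $v_1\dots v_n$ into paths of order $K$ and a shorter remainder. Discard the remainder and all paths which meet a gadget, and call the other paths \emph{windows}. At most $\mu n$ vertices are discarded. A link \emph{lies in} a window if both of its boundary edges do. It is then separated from all vertices outside that window.

Let $Y\in\cK$. Consecutive good darts of $Y$ bound at least $(1-2\xi)m-2$ disjoint links. At most $\xi m$ of these have order greater than $K_0:=M/\xi$, and at most $3(\mu n+n/K)$ do not lie in a window. Call the others \emph{usable}. All but at most $4\xi m$ darts of $Y$ are entries of usable links, and the same holds for exits.

Put each window into the \emph{reservoir} independently with probability $\ep/10$. Let $\cL(Y)$ be the set of usable links of $Y$ which lie in reservoir windows. By Hoeffding's inequality, there is an outcome with the following properties.
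\begin{itemize}
\item[(R1)] The reservoir has at most $\ep n/5$ vertices, and $|\cL(Y)|\geq2\sqrt\xi\,m$ for all $Y\in\cK$.
\item[(R2)] For every good dart $x$ there are $Y^+(x),Y^-(x)\in\cK$ such that at least $2\sqrt\xi\,m$ links of $\cL(Y^+(x))$ have an entry $y$ with $x\to y$, and at least $2\sqrt\xi\,m$ links of $\cL(Y^-(x))$ have an exit $y$ with $y\to x$.
\end{itemize}
The links of $\cL(Y)$ are disjoint, so we also have the following.
\begin{itemize}
\item[(R3)] If $|Z|\leq\mu n$, then all but at most $3\mu n\leq\sqrt\xi\,m$ links of $\cL(Y)$ are separated from $Z$.
\end{itemize}

\medskip\noindent\emph{Step 4: Connecting and removing pieces.}
Any two clusters of $\cK$, equal or not, are joined by a directed walk of length between $2$ and $2M$. So any list of two or four clusters of $\cK$ appears, in pairwise distinct and non-consecutive positions, on a closed walk $Y_1\dots Y_rY_1$ with $4\leq r\leq8M$. Indices on such a walk are taken modulo $r$.

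\begin{claim}\label{count}
Let $Y_1\dots Y_rY_1$ be such a walk. For each $i$, let $A_i\subseteq Y_i\times Y_i$ be a set of at least $\sqrt\xi\,m$ pairs, with distinct first coordinates and distinct second coordinates. Then there are at least $(\xi m)^r$ ways to choose $(y_i,y_i')\in A_i$ for all $i$ so that $y_i'\to y_{i+1}$ for all $i$.
\end{claim}

\begin{proof}
Say that $(z,z')$ \emph{follows} $(y,y')$ if $y'\to z$. Choose $a_1\in A_1$ which is followed by at least a $d/2$ proportion of $A_2$ and which follows at least a $d/2$ proportion of $A_r$. Replace $A_r$ by the set of pairs which $a_1$ follows. For $i=2,\dots,r-1$, choose $a_i\in A_i$ which follows $a_{i-1}$ and is followed by at least a $d/2$ proportion of $A_{i+1}$. Finally choose $a_r\in A_r$ following $a_{r-1}$. By regularity, each step has at least $(d/2)^2\sqrt\xi\,m-2\xi m\geq\xi m$ choices.
\end{proof}

\begin{claim}\label{connect}
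Let $u$ be the tail of a good dart $x$ and let $v\neq u$ be the head of a good dart $z$, both outside the reservoir. Let $|Z|\leq\mu n$. Then $G$ has a path from $u$ to $v$ whose interior consists of at most $8M$ usable links of the reservoir, separated from each other and from $Z$.
\end{claim}

\begin{proof}
Take a closed walk with $Y_1=Y^+(x)$ and $Y_j=Y^-(z)$, where $j>1$. Let $A_i$ be the set of pairs (entry, exit) of the links in $\cL(Y_i)$ which are separated from $Z$. In $A_1$ keep only the links whose entry $y$ has $x\to y$, and in $A_j$ only those whose exit $y$ has $y\to z$. By (R1)--(R3), Claim \ref{count} applies. Only $O(m^{r-1})$ of the resulting sequences contain two links which are not separated, so we may choose one which does not. Its first $j$ links, each traversed from entry to exit, give the path.
\end{proof}

We call such a path a \emph{connector}. Its interior has at most $K_1:=8MK_0$ vertices, and their number is divisible by $L$.

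\begin{claim}\label{remove}
Let $\cQ$ be a family of at most $\mu n/(400M)$ pairwise separated pieces, consisting of links and of equally many hubs and segments. If $\cQ$ covers at most $\mu n/2$ vertices of the reservoir, then $G-V(\cQ)$ is Hamiltonian.
\end{claim}

\begin{proof}
We remove the pieces in rounds. In each round we remove either one link, or one hub and one segment. We maintain a cycle $H'$ through all remaining vertices, starting with $H'=H$. In each round, $H'$ loses the edges which meet the removed pieces and at most $48M$ other edges. These other edges lie in the reservoir and meet no piece of $\cQ$. So each piece still lies on $H'$, with its boundary edges, when its turn comes.

Consider one round, and let $F$ be obtained from $H'$ by deleting the pieces of this round. Then $F$ consists of $s\in\{1,2\}$ paths. Their $2s$ ends are the tails of good darts $x_1,\dots,x_s$ and the heads of good darts $z_1,\dots,z_s$, where a path of order one counts as two ends. Let $Z$ consist of these ends, the reservoir vertices covered by $\cQ$, and the ends of the other edges lost in earlier rounds. Then $|Z|\leq\mu n$.

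Take a closed walk $Y_1\dots Y_rY_1$ with $Y_{\alpha_j}=Y^+(x_j)$ and $Y_{\omega_j}=Y^-(z_j)$ for $j\leq s$, where the $2s$ positions $\alpha_j,\omega_j$ are distinct and non-consecutive. By (R1)--(R3), each $Y_i$ contains at least $\sqrt\xi\,m$ darts $y$ which lie in the reservoir and avoid $Z$, and which satisfy $x_j\to y$ if $i=\alpha_j$ and $y\to z_j$ if $i=\omega_j$. All these darts are edges of $F$. Apply Claim \ref{count} to the pairs $(y,y)$, discard the $O(m^{r-1})$ sequences in which two darts share a vertex, and apply Lemma \ref{erdos}. We obtain sets $B_i\subseteq Y_i$ of $24r$ such darts, with $y\to y'$ for all $y\in B_i$ and $y'\in B_{i+1}$. Darts from different sets share no vertex. Neither do two darts from the same set, as their indices are congruent modulo $Q$.

Next we shrink each $B_i$ to six darts so that
\begin{equation}\label{private}
\parbox{0.85\textwidth}{the darts of $B_i$ lie on the same path of $F$, they point the same way along it, and no dart of another $B_{i'}$ lies between two of them.}
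\end{equation}
The first two conditions can be met with $6r$ darts in each set. Now traverse the paths of $F$ one after the other. As soon as six darts of some set have been passed, shrink that set to those six, and discard the darts of the unfinished sets which have been passed. Continue with the unfinished sets. Each of them loses at most five darts each time, so every set is finished in the end.

Set $f_1=4$. For each $i$, let $f_{i+1}=f_i+1$ if $i+1$ is some $\alpha_j$, let $f_{i+1}=f_i-1$ if $i$ is some $\omega_j$, and let $f_{i+1}=f_i$ otherwise. This is consistent around the walk, and $2\leq f_i\leq6$. Delete $f_i$ darts of $B_i$ from $F$ for each $i$. Define two sets of vertices as follows.
\begin{itemize}
\item $I_i$ consists of the tails of the deleted darts of $B_i$, and the tail of $x_j$ if $i+1=\alpha_j$.
\item $J_i$ consists of the heads of the deleted darts of $B_{i+1}$, and the head of $z_j$ if $i=\omega_j$.
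\end{itemize}
Then $|I_i|=|J_i|$. Every vertex of $I_i$ is adjacent to every vertex of $J_i$, because no $\omega_j$ and $\alpha_{j'}$ are consecutive. Adding a perfect matching between $I_i$ and $J_i$ for each $i$ gives a $2$-regular multigraph on $V(F)$. Choose the matchings so that it has as few components as possible.

If two edges of the same matching were on different cycles, then exchanging their ends in $J_i$ would merge these cycles. So each set $I_i\cup J_i$ lies in one component. By \eqref{private} and $f_i\geq2$, the subpath of $F$ between two consecutive deleted darts of $B_i$ joins $J_{i-1}$ to $I_i$. So all the sets $I_i\cup J_i$ lie in the same component. Since $F$ is a forest, every component contains a matching edge. Hence the multigraph is a single cycle, which we take as the new $H'$. We deleted at most $6r\leq48M$ darts, as required.
\end{proof}

\medskip\noindent\emph{Step 5: Building the cycles.}
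We first cover most of $U$ by few links. In each window outside the reservoir, consider the good forward darts in order. Select the first one, and select the last dart of its cluster among them. If these are different, call the link between them a \emph{bulk link}. Repeat with the good forward darts which come after the selected ones. No cluster is used twice, so the window contains at most $M$ bulk links, and they are pairwise separated.

The selected darts cut the window into at most $2M+1$ subpaths. A subpath which is not a bulk link contains no good forward dart. So it contains no hub other than its first vertex, and hence at most $5/\ep$ vertices of $U$. By (R1) and Claim \ref{modulus}, the total order of the bulk links is at least
$$|U|-\frac{\ep n}{5}-\mu n-\frac{5(2M+1)n}{\ep K}\geq L(\delta-\ep n)\geq\sum_i\ell_i .$$

We construct the cycle of length $\ell_i$ from the $i$th gadget. If $\ell_i\leq3K$, we use \eqref{gadget} and the edge $p_1w_1$. Otherwise we grow a path from $p_1$, and write $N$ for the number of vertices added to it so far. While $\ell_i-N>3K$, we choose an unused bulk link, join the current end to the head of its entry by a connector, and traverse the link. An unused bulk link exists by the bound above, and the current end is always the tail of a good dart. When this stops, we join the current end to $w_1$ by one more connector.

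At this point $2K-2K_1<\ell_i-N\leq3K$, and $\ell_i-N$ is divisible by $L$. So \eqref{gadget} gives a path of order $\ell_i-N$ from $w_1$ to $p_1$, which completes the cycle.

Each connector is chosen by Claim \ref{connect}, where $Z$ is the union of the interiors of the earlier connectors. This is possible since there are at most $(M/K+\gamma)n$ connectors in all, and their interiors have at most $K_1(M/K+\gamma)n\leq\mu n/2$ vertices. The cycles are made up of at most
$$(8M+1)(M/K+\gamma)n+3T\gamma n\leq\frac{\mu n}{400M}$$
pairwise separated pieces, with equally many hubs and segments. Only the connectors meet the reservoir. By Claim \ref{remove}, the remaining vertices induce a Hamiltonian graph. This completes the proof of Theorem \ref{nonextreme}. \qed

\section{Extremal Case}

We now finish the proofs of Theorems \ref{main 1} and \ref{main 2}. The lower bound in Theorem \ref{main 1} follows from Propositions \ref{exa} and \ref{exb}. For the upper bound, let $1/n\ll\gamma\ll\beta\ll\ep<1/10$, let $C_0=\lceil8/\ep^2\rceil+3$, and let $C=C_0/\ep$. Suppose that $k\leq\gamma n$ and that $\bn$ is not $C$-borderline. Set
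$$\theta=\max\{a(\bn),b(\bn)\}\qquad\text{and}\qquad\delta=\theta+2\ep n.$$
As $\ep$ is arbitrary, it is enough to find an $\bn$-factor in any Hamiltonian graph $G$ on $n$ vertices with $\delta(G)\geq\delta$.

Apply Theorem \ref{nonextreme}. In the first outcome we have $s_L\leq L\theta<L(\delta-\ep n)\leq n$. Since $s_L<n$, some $k-1$ entries of $\bn$ are divisible by $L$ and have sum $s_L$. They can be split off, which gives an $\bn$-factor. So we may suppose that $G$ satisfies the extremal condition.

\subsection{Pre-processing}

By \eqref{extremal} we have $|S_j|\geq\delta-\beta n\geq\ep n$, so $t\leq1/\ep$. Every vertex outside $\bigcup_jS_j$ has at least $\ep^2n$ neighbors in some $S_j$. Assigning it to this set gives a partition of $V(G)$ into \emph{blocks} $V_1,\dots,V_t$ with $S_j\subseteq V_j$. Again by \eqref{extremal},
\begin{equation}\label{dirac}
\delta(G[S_j])\geq|S_j|/2+\ep n/3 .
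\end{equation}
In the rest of this section, a $u$--$v$ path with $u=v$ means a cycle through $u$.

\begin{fact}\label{greedy}
Let $u,v\in V_j$, $|Z|\leq\ep^2n/4$ and $3\leq p\leq\ep^2n/4$. Then there is a $u$--$v$ path with exactly $p$ interior vertices, all in $S_j\setminus Z$. If $u,v\in S_j$, the same holds for $p=2$.
\end{fact}

\begin{proof}
Every vertex of $V_j$ has at least $\ep^2n$ neighbors in $S_j$. By \eqref{dirac}, any two vertices of $S_j$ have at least $2\ep n/3$ common neighbors in $S_j$. So we can extend greedily from $u$ and $v$ and finish with a common neighbor.
\end{proof}

\subsection{Idea of the Proof}

Each block is close to a Dirac graph, so it can be partitioned into cycles and a path of any prescribed lengths. We use the Hamiltonicity of $G$ to find a cycle of bounded length which visits every block. This cycle will grow into the cycle of length $n_k$ by taking up all unused vertices. It then remains to distribute $n_1,\dots,n_{k-1}$ among the blocks, leaving constant room in each block.

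\subsection{Preliminary Lemmas}

Let $\pi$ be a uniformly random bijection between two finite sets. A \emph{canonical event} says that $\pi$ extends a given injection. Two canonical events \emph{touch} if their domains intersect or their images intersect.

\begin{lemma}[Erd\H{o}s, Spencer \cite{ES}; Lu, Sz\'ekely \cite{LS}]\label{lll}
Suppose that each event $A$ in a family of canonical events has a weight $x_A\in(0,1)$ with $\mathbb P(A)\leq x_A\prod_B(1-x_B)$, where $B$ ranges over the other events of the family which touch $A$. Then with positive probability no event of the family occurs.
\end{lemma}

\begin{lemma}\label{partition}
For every $c>0$ there exists $p_0$ such that the following holds. Let $S$ be a set of $N$ vertices in a graph $G$ with $\delta(G[S])\geq(1/2+c)N$. Let $p_1,\dots,p_r\geq p_0$ be integers with sum $N$. For each $i$, let $u_i,v_i\notin S$ have at least $cN$ neighbors in $S$. Then there are $u_i$--$v_i$ paths whose interiors have orders $p_i$ and partition $S$.
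\end{lemma}

\begin{proof}
Call a set $X\subseteq S$ of size $p_i$ \emph{$i$-suitable} if $\delta(G[X])\geq(p_i+1)/2$ and each of $u_i,v_i$ has at least two neighbors in $X$. By Ore's theorem \cite{O}, any two vertices of such a set are joined by a Hamilton path of $G[X]$. So it is enough to partition $S$ into suitable sets.

By Hoeffding's inequality for sampling without replacement, there is $\lambda=\lambda(c)>0$ such that the following holds when $p_0$ is large. For each $w\in S$, a random $p_i$-subset of $S$ containing $w$ fails to be $i$-suitable with probability at most $e^{-2\lambda p_i}$. By averaging over $w$, the same is true for a random $p_i$-subset of $S$.

Partition $[N]$ into sets $I_i$ of sizes $p_i$, and let $\pi:[N]\to S$ be a random bijection. For each $i$ and each injection of $I_i$ onto a set which is not $i$-suitable, take the corresponding canonical event $A$ and let $x_A=e^{\lambda p_i}\mathbb P(A)$. The events whose domain contains a given element have total weight at most $e^{-\lambda p_0}$. The events whose image contains a given vertex have total weight at most $\sum_i(p_i/N)e^{-\lambda p_i}\leq e^{-\lambda p_0}$. So if $A$ has domain $I_i$, then the product in Lemma \ref{lll} is at least $\exp(-4p_ie^{-\lambda p_0})\geq e^{-\lambda p_i}$. Lemma \ref{lll} now gives the partition.
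\end{proof}

\begin{lemma}\label{blocks}
If $t=1$, then $G$ has an $\bn$-factor. If $t\geq2$, then the same holds provided that $n_1,\dots,n_{k-1}$ can be assigned to the blocks so that the total assigned to each $V_j$ is at most $|V_j|-C_0$.
\end{lemma}

\begin{proof}
Suppose $t\geq2$. Let $G^+$ be obtained from $G$ by making every block complete. The vertices of $V_j$ cut a Hamilton cycle of $G$ into at least $\ep n$ arcs, and at least half of these have length at most $2/\ep$. So we can choose one such arc for each $j$, with the $t$ arcs vertex disjoint. Replace the $j$th arc by the edge $u_jv_j$ of $G^+$ between its ends. This shows that $G^+$ has a cycle through the edges $u_1v_1,\dots,u_tv_t$.

Take a shortest such cycle. Deleting these $t$ edges leaves $t$ induced paths of $G^+$, each of which has at most two vertices in any block. So the cycle has at most $2t^2$ vertices. By Fact \ref{greedy}, we can replace each of its other edges which lies inside a block by a path of $G$ with three interior vertices. We obtain a cycle $A$ with at most $8t^2\leq C_0-3$ vertices, all of whose edges other than $u_1v_1,\dots,u_tv_t$ are in $G$.

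It is now enough to partition each $V_j\setminus V(A)$ into the cycles assigned to $V_j$ and the interior of a $u_j$--$v_j$ path. This interior must have some order $p\geq3$. If $t=1$, we instead let $A$ be empty, assign all $k$ cycles to $V_1$, and ask for no path.

Fix $j$. A \emph{request} $(u,v,p)$ asks for a $u$--$v$ path with $p$ interior vertices. Start with the request $(u_j,v_j,p)$, if there is one. For each assigned cycle, of length $\ell$ say, pick a new vertex $u\in S_j$ and add the request $(u,u,\ell-1)$. There are at most $\gamma n$ requests. The sum of their third entries is the number of unused vertices of $V_j$, which is at least $\ep n$.

While some $w\in V_j\setminus S_j$ is unused, choose a request $(u,v,p)$ with $p\geq7$. Join $u$ to $w$ through three unused vertices of $S_j$ by Fact \ref{greedy}, and replace the request by $(w,v,p-4)$. There are at most $\beta n$ such steps, so a request with $p\geq7$ is always available.

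Let $p_0$ be given by Lemma \ref{partition} for $c=\ep^2/2$. Meet all requests with $p<p_0$ using Fact \ref{greedy}. So far we have used at most $5\beta n$ vertices of $V_j$, and all unused vertices lie in $S_j$. By \eqref{dirac}, Lemma \ref{partition} applies to the unused vertices and meets the remaining requests.
\end{proof}

\subsection{Proof of Theorem \ref{main 1}}

By Lemma \ref{blocks}, we may suppose $t\geq2$, and we only need to assign $n_1,\dots,n_{k-1}$ to the blocks. Their sum $\sigma=n-n_k$ satisfies $\sigma\leq2\theta$ by \eqref{twobounds}. Also $|V_j|\geq\delta-\beta n>\theta+C_0$, so every block can take a total of $\theta$. In particular $b(\bn)\leq\theta<n/t$. Hence the first case in the definition of $b$ does not hold, and $tn_{k-1}<n$.

\medskip\noindent\textbf{Case 1.} $t=2$. We first show that $\disc(\bn)<n_k$. The alternating sum $n_{k-1}-n_{k-2}+\dots\pm n_1$ lies between $0$ and $n_k$, so suppose that it equals $n_k$. Then $k$ is even, and so $n_1<n_k$. Changing the sign of $n_1$ gives the sum $n_k-2n_1$, whose absolute value is less than $n_k$.

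As $\bn$ is not $C$-borderline, it follows that $\disc(\bn)<n_k-C$. Split $n_1,\dots,n_{k-1}$ into two groups with sums $(\sigma\pm\disc(\bn))/2$. The larger sum is less than $(n-C)/2\leq n/2-C_0$, so it fits in the larger block. The smaller sum is at most $\theta$, so it fits in the other block.

\medskip\noindent\textbf{Case 2.} $t\geq3$.

\textbf{Case 2.1.} $n_{k-1}\leq\theta$. Assign to $V_1$ the longest initial part of $n_1,\dots,n_{k-1}$ with sum at most $\theta$. Assign the next entry, if there is one, to $V_2$. The remaining entries have sum at most $\theta$, and we assign them to $V_3$.

\textbf{Case 2.2.} $n_{k-1}>\theta$. Since $tn_{k-1}<n$ and $\bn$ is not $C$-borderline, we have $n-tn_{k-1}>C\geq tC_0$. So the largest block has at least $n_{k-1}+C_0$ vertices, and we assign $n_{k-1}$ to it. The other entries have sum less than $\theta$, and we assign them to another block. \qed

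\subsection{Proof of Theorem \ref{main 2}}

Let $q=q(\bn)$ and suppose $n-n_k=o(n)$. Then $k$, $n_{k-1}$ and $\disc(\bn)$ are all $o(n)$. So for each fixed $C$, the tuple $\bn$ is eventually not $C$-borderline, and $b(\bn)\leq n_{k-1}=o(n)$. For $L<q$ we have $s_L=n-n_k=o(n)$, and for $L\geq q$ we have $s_L/L\leq n/q$. Together with \eqref{twobounds}, this gives $a(\bn)=n/q+o(n)$. The first statement now follows from Theorem \ref{main 1}, and it implies the ``if'' part of the second. The ``only if'' part follows from Proposition \ref{exa} and \eqref{twobounds}. \qed

\section{Conclusion}

Theorem \ref{main 2} settles the second question in Problem \ref{prob}. Theorem \ref{main 1} settles the first up to $o(n)$, apart from two kinds of tuples, and the formula can fail for both.

The first kind are the borderline tuples. Let $\ell$ be divisible by $6$ and let $\bn=(\ell,2\ell+1)$, so that $\max\{a(\bn),b(\bn)\}=n/4$. The ring with cliques of orders $\ell+1$, $\ell+1$ and $\ell-1$ has no $\bn$-factor, so $h(\bn)\geq n/3-2$. We do not know the exact position of such jumps.

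The second kind are the tuples with linearly many cycles. Let $n$ be divisible by $24$, and let $\bn$ consist of $n/8$ entries equal to $4$ and one entry equal to $n/2$. Here $\max\{a(\bn),b(\bn)\}=n/3$. Apply Lemma \ref{hubs} with $n/4-3$ paths of order one and $n/6+2$ paths of order two. Each $4$-cycle in a $2$-factor uses two paths of order one, so there is no $\bn$-factor and $h(\bn)\geq5n/12$. It would be interesting to find the right formula in this range.

Finally, when $q(\bn)\to\infty$ and $n-n_k=o(n)$, our upper bound is only $o(n)$. We leave open whether $h(\bn)=(1+o(1))n/q(\bn)$ whenever $n-n_k=o(n/q(\bn))$. If so, Proposition \ref{log} would be asymptotically best possible.

\end{document}
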